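\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\Fbar}{\overline{\mathbb{F}}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Fl}{\mathscr{F}}
\newcommand{\HN}{\mathrm{HN}}
\newcommand{\BdR}{B_{\mathrm{dR}}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{introtheorem}{Theorem}
\numberwithin{equation}{subsubsection}

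\begin{document}

\title{Overconvergence of the Hodge-Newton Filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hodge-Newton filtration of a $p$-divisible group with additional structures is known to lift to its deformations. We show that modulo $p^n$ the filtration persists beyond these deformations, at points whose reduction is not Hodge-Newton reducible, and we determine how far. The radius of overconvergence has exact order $p^{-n/\delta}$, where $\delta$ is the least jump of the Newton slopes at a point of contact with the Hodge polygon. This holds for every Hodge-Newton reducible local Shimura datum with quasi-split group, at every prime and every parahoric level.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This study starts from the theory of the canonical subgroup. The $p$-divisible group of an elliptic curve with ordinary reduction has a multiplicative subgroup. That subgroup disappears when the reduction becomes supersingular, but its $p^n$-torsion survives for a while. By the theory of Katz and Lubin \cite{Kat73}, it extends to all curves whose Hasse invariant has valuation less than $p^{2-n}/(p+1)$.

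The multiplicative subgroup is the simplest example of a \emph{Hodge-Newton filtration}. Katz in \cite{Kat79} attached such a filtration to any $F$-crystal whose Newton polygon has a break point on its Hodge polygon. For $p$-divisible groups with additional structures, the filtration lifts uniquely to deformations. This was proved by Mantovan and Viehmann \cite{MV10} and Shen \cite{She14} in the PEL case, and by Hong \cite[\S3.2]{Hon16} for unramified local Shimura data of Hodge type with $p>2$. See also \cite{Mar20} for ramified endomorphisms and \cite{GI16} for moduli of shtukas. On the generic fiber of a moduli space, these theorems give a filtration over the tube of a Newton stratum.

In this paper we extend the filtration, modulo $p^n$, to the outside of that tube, and we find the order of magnitude of the best possible radius. The datum need not be unramified or of Hodge type, and $p$ may be $2$.

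Most earlier work on overconvergence concerns the open Newton stratum. For the ordinary locus we mention Fargues \cite{Far11}, Goren and Kassaei \cite{GK12}, and Hattori \cite{Hat13}, who reached the Katz-Lubin bound in every dimension. Hernandez \cite{Her19} treated the $\mu$-ordinary locus for $p$-divisible groups with an action of an unramified extension of degree $f$. He obtained a radius of order $p^{-nf}$ for large $p$. Recently Nath \cite{Nat26} constructed canonical parabolic reductions near the $\mu$-ordinary locus for all reductive groups over $\Z_p$, with a radius that is explicit when $\mu$ is defined over $\Z_p$. For other strata there is Lubin's work \cite{Lub79} on formal groups of dimension one. In characteristic $p$, Kramer-Miller \cite[Theorem 5.1]{KM19} proved that a unit root subcrystal of rank one has logarithmic decay, at the rate given by the reciprocal of the next slope. Our exponent is the mixed characteristic counterpart of his.

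We now describe our results. Let $(G,[b],\{\mu\})$ be a local Shimura datum with $G$ quasi-split over $\Q_p$, and let $\nu$ be its dominant Newton point. Assume that it is Hodge-Newton reducible with respect to a Levi subgroup $L$ (see \ref{groups}), and put
\[ \delta=\min\{\langle\alpha,\nu\rangle : \alpha \text{ a simple root of $G$ which is not a root of } L\}>0. \]
The Hodge-Newton filtration is a reduction to a parabolic subgroup $P$ with Levi factor $L$. Fix a parahoric model $\cG$ of $G$ and set $K=\cG(\Z_p)$. Filtrations of type $P$ modulo $p^n$ form a finite quotient $X_n$ of $(G/P)(\Q_p)$. If $\cG$ is reductive and $\mathcal P$ is the closure of $P$, then $X_n=(\cG/\mathcal P)(\Z/p^n)$.

We work with the universal family, which lives on the flag variety $\Fl$ of $\mu$. A point $x\in\Fl(C)$ is a Breuil-Kisin-Fargues module with $\cG$-structure and trivialized Tate module. In the Hodge type case it is a $p$-divisible group over $\cO_C$ with additional structures. In \S\ref{proximity} we attach to $x$ two numbers in $[0,1]$. The number $\kappa(x)$ is the supremum of the $\epsilon$ such that $x$ agrees modulo $p^\epsilon$ with an object in characteristic $p$ whose Newton point is $\preceq\nu$. The number $h(x)$ is defined in the same way, using objects whose Newton polygon has left the Hodge polygon at one of the specified contact points. Set
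\[ \Fl^{\HN}=\{x: h(x)=0<\kappa(x)\},\qquad \Fl(r)=\{x: h(x)<r\,\kappa(x)\}\quad(r>0).\]
The set $\Fl^{\HN}$ consists of the points whose reduction is Hodge-Newton reducible with respect to $L$ and has Newton point $\preceq\nu$. It contains all deformations of objects of class $[b]$. Lifting the Hodge-Newton filtration defines a map
\[ \tau:\Fl^{\HN}\longrightarrow (G/P)(\Q_p). \]
The sets $\Fl(r)$ shrink to $\Fl^{\HN}$ as $r\to0$. For the ordinary locus of the modular curve, $\kappa$ is bounded below, and $h$ is the truncated valuation of the Hasse invariant up to a bounded factor.

Our first result is the overconvergence of $\tau$.

\begin{introtheorem}\label{A}
There is a constant $c>0$ with the following property. For every $n\ge1$, the map $\tau \bmod p^n$ extends to a $K$-equivariant locally constant map $\tau_n:\Fl_n\to X_n$, where $\Fl_n$ is a $K$-stable open set containing $\Fl(c\,p^{-n/\delta})$. The maps $\tau_n$ are compatible as $n$ varies.
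\end{introtheorem}

Our second result says that no construction can do better, except in the constant.

\begin{introtheorem}\label{B}
There is a constant $c'$ such that, for all large $n$, the map $\tau\bmod p^n$ has no $K$-equivariant locally constant extension to $\Fl(c'p^{-n/\delta})$.
\end{introtheorem}

As an example, consider principally polarized abelian varieties of dimension $g$ and $p$-rank $f$, where $1\le f\le g-2$. The least positive slope of the generic one is $1/(g-f)$. Hence the subgroup $\mu_{p^n}^{\,f}$ overconverges with a radius of exact order $p^{-(g-f)n}$.

The constants $c$ and $c'$ depend on the datum, and we do not determine them. In this respect the explicit bounds quoted above are more precise where they apply. Our statements concern generic fibers and $\cO_C$-valued points; we do not revisit the lifting over deformation rings. Theorem \ref{A} passes to every family by pullback, whereas Theorem \ref{B} is a statement about the universal family.

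Following an idea of Katz \cite{Kat79}, we use a Pl\"ucker embedding to turn the filtration into a unit root line. We then study the period matrix $\gamma_V$ of the Pl\"ucker representation. Periods also underlie the constructions in \cite{Far11} and \cite{Her19}. Near the Newton stratum, the $i$-th $p$-adic digit of $\wedge^2\gamma_V$ has valuation at least a multiple of $p^{-i/\delta}$. So $\gamma_V$ almost has rank one, and its image singles out a rational line modulo $p^n$. For Theorem \ref{B} we solve an interpolation problem in $A_{\inf}$. It yields a disc in $\Fl(c'p^{-n/\delta})$ through two points of $\Fl^{\HN}$ whose filtrations differ modulo $p^n$.

The paper is organized as follows. Section 2 fixes notation, recalls period matrices, and defines $h$ and $\kappa$. Sections 3 and 4 prove Theorems \ref{A} and \ref{B}. Section 5 records the consequence for Shimura varieties.

\section{Preliminaries}

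\subsection{Group theoretic notations}

\subsubsection{}\label{groups}
Let $G$ be a quasi-split connected reductive group over $\Q_p$, with a Borel pair $T\subset B$ over $\Q_p$ and a parahoric model $\cG$. We view Newton points as dominant Galois invariant elements of $X_*(T)_\Q$. We write $\nu'\preceq\nu$ if $\nu-\nu'$ is a nonnegative combination of simple coroots. Fix a dominant minuscule cocharacter $\mu$ with Galois average $\bar\mu$, and a class $[b]\in B(G,\{\mu\})$ with Newton point $\nu\preceq\bar\mu$.

Let $LU\subsetneq G$ be a standard parabolic subgroup over $\Q_p$, with Levi factor $L\supset T$ and unipotent radical $U$. Let $P$ be the \emph{opposite} parabolic subgroup; it stabilizes filtrations which begin with the smallest slopes. Let $\Delta'$ be the set of simple roots in $U$, and let $\chi$ be the sum of all roots in $U$. Then $\chi$ is a character of $L$ defined over $\Q_p$. For a simple root $\alpha$, the number $\langle\chi,\alpha^\vee\rangle$ is positive if $\alpha\in\Delta'$ and zero otherwise.

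We always assume that the datum is \emph{Hodge-Newton reducible} with respect to $L$:
\[ \langle\chi,\nu\rangle=\langle\chi,\mu\rangle\qquad\text{and}\qquad \delta:=\min_{\alpha\in\Delta'}\langle\alpha,\nu\rangle>0 .\]
The first condition says that $\bar\mu-\nu$ is a combination of coroots of $L$. In terms of polygons it expresses contact, and the second condition says that the contact points are break points (cf.\ \cite[Example 3.1.2]{Hon16}).

\subsubsection{}\label{plucker}
An \emph{effective representation} is a representation $\rho$ of $\cG$ on a finite free $\Z_p$-module, together with an integer $e_\rho$ such that all weights of $\rho\circ\mu$ are $\ge-e_\rho$. Its \emph{slopes} at a Newton point $\nu'$ are the numbers $e_\rho+\langle\psi,\nu'\rangle$, where $\psi$ runs through the weights of $\rho$. Every representation of $G$ contains a $\cG$-stable lattice, so it can be made effective.

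Let $V$ be the absolutely irreducible representation of $G$ with lowest weight $-\chi$. Let $d=\dim V$, and let $\tau_0\in V$ be a lowest weight vector. The stabilizer of the line through $\tau_0$ is $P$. Put $W=W(\Fbar)$. The $W$-span of $\cG(W)\tau_0$ is a Frobenius stable lattice, so it descends to a $\cG$-stable lattice in $V$. We identify this lattice with $\Z_p^d$, and we make $V$ and $\wedge^2V$ effective by taking $e_V=\langle\chi,\mu\rangle$ and $e_{\wedge^2V}=2e_V$.

Let $\cX$ be the closure of $G/P$ in the projective space $\mathbb P^{d-1}_{\Z_p}$ of lines. We define $X_n$ to be the image of $(G/P)(\Q_p)=\cX(\Z_p)$ in $\cX(\Z/p^n)$. If $\cG$ is reductive, our lattice is a Weyl module and $\cX=\cG/\mathcal P$ (see \cite[II.8.5]{Jan03}).

Every weight of $V$ other than $-\chi$ is the sum of $-\chi$, a root in $\Delta'$, and further simple roots. So at $\nu$ the slope $0$ occurs once in $V$, and the other slopes are $\ge\delta$. A Newton point $\nu'\preceq\nu$ lies in the convex hull of the Weyl orbit of $\nu$. Therefore
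\begin{equation}\label{slopes}
\nu'\preceq\nu\quad\Longrightarrow\quad\text{all slopes of $\wedge^2V$ at $\nu'$ are}\ge\delta .
\end{equation}
If moreover $\langle\chi,\nu'\rangle=e_V$, then the slope $0$ occurs exactly once in $V$ at $\nu'$. For a $G$-isocrystal with such a Newton point, the line of slope $0$ in $V$ is a point of $G/P$. This point is the Hodge-Newton filtration of the isocrystal.

\subsection{Breuil-Kisin-Fargues modules with $\cG$-structure}

\subsubsection{}\label{witt}
We write $C$ for a complete algebraically closed extension of $\Cp$, and $\cO^\flat\subset C^\flat$ for the tilt of $\cO_C\subset C$. Let $\fm$ be the maximal ideal of $\cO^\flat$. Fix $t\in\Cp^\flat$ with $t^\sharp=p$, and normalize valuations by $v(p)=v(t)=1$. The letter $\epsilon$ denotes a rational number in $(0,1]$, and $t^\epsilon$ is an element of valuation $\epsilon$. All constants below are independent of $C$.

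Put $A=W(\cO^\flat)$, with Frobenius $\varphi$ and Fontaine's map $\theta:A\to\cO_C$. The kernel of $\theta$ is generated by $\xi=p-[t]$, and we have $A[1/\xi]\cap\BdR^+=A$. A matrix is called \emph{integral} if its entries lie in $A$. Let $\varpi$ be a unit multiple of the cyclotomic element $[\varepsilon]-1$ such that $\varpi=\xi\varphi^{-1}(\varpi)$. The elements $\varphi^{-j}(\xi)$ generate distinct prime ideals, whose intersection over $j\ge0$ is $\varpi A$ (\cite[Lemma 3.23]{BMS18}). This gives the following two facts for $e\ge0$ and $y\in\varpi^{-e}A$:
\begin{equation}\label{poles}
\begin{aligned}
\varphi^j(y)\in\BdR^+\text{ for }0\le j<m\quad&\Longrightarrow\quad \varphi^{-m}(\varpi)^e\,y\in A,\\
\varphi^j(y)\in\BdR^+\text{ for all }j\ge0\quad&\Longrightarrow\quad y\in A .
\end{aligned}
\end{equation}

For $y=\sum p^i[y_i]\in W(C^\flat)$ we put $v_i(y)=v(y_i)$. For a matrix we take the minimum over its entries. An integral matrix $y$ vanishes modulo $(p^l,[t^\epsilon])$ if and only if $v_i(y)\ge\epsilon$ for all $i<l$. For a square matrix $F$ we put
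\[ F^{(j)}=F\varphi(F)\cdots\varphi^{j-1}(F). \]

\begin{lemma}\label{integral}
Let $M$ be a square matrix over $W(C^\flat)$ with $M=\varphi^{-1}(M)F$, where $F$ is integral. Then $M$ is integral.
\end{lemma}

\begin{proof}
Suppose that $M=M'+p^iM''$ with $M'$ integral. Then $\varphi(M'')-M''\varphi(F)$ is integral, because $A\cap p^iW(C^\flat)=p^iA$. If $v_0(M'')$ were negative, this difference would have $v_0=p\,v_0(M'')<0$. So $v_0(M'')\ge0$, and we conclude by induction on $i$.
\end{proof}

\subsubsection{}\label{periods}
Let $\Fl$ be the flag variety of $\mu$, regarded as a Berkovich space over $\Cp$. As $\mu$ is minuscule, we can identify
\[ \Fl(C)=G(\BdR^+)\,\mu(\xi)\,G(\BdR^+)/G(\BdR^+), \]
and $G(\BdR^+)$ acts on this set through $G(C)$. A \emph{period} of $x\in\Fl(C)$ is an element $\gamma\in\cG(A[1/\varpi])$ such that
\[ \gamma\, G(\BdR^+)=x\qquad\text{and}\qquad \bb:=\varphi^{-1}(\gamma)^{-1}\gamma\in\cG(A[1/\xi]). \]
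We then have $\varphi^j(\gamma)G(\BdR^+)=x$ for all $j\ge0$.

\emph{Every $x\in\Fl(C)$ has a period, and it is unique up to right multiplication by $\cG(A)$.} For $\GL_n$ this is Fargues's classification of Breuil-Kisin-Fargues modules (\cite[Theorem 14.1.1]{SW20}, \cite[Lemma 4.26]{BMS18}). The parahoric case rests on Ansch\"utz's extension theorem \cite{Ans22}; see \cite[\S\S2.4--2.5]{PR24}.

The element $\bb$ is the Frobenius of the module attached to $x$. Its image in $G(W(\cO^\flat/\fm)[1/p])$ is the \emph{reduction} of $x$, and $\nu(x)$ denotes the Newton point of the reduction. For $k\in K$, the element $k\gamma$ is a period of $kx$ with the same Frobenius.

For an effective representation $\rho$ we put
\[ F_\rho=\xi^{e_\rho}\rho(\bb),\qquad \gamma_\rho=\varpi^{e_\rho}\rho(\gamma). \]
The entries of $F_\rho$ lie in $A[1/\xi]\cap\BdR^+=A$. We have $\gamma_\rho=\varphi^{-1}(\gamma_\rho)F_\rho$, so $\gamma_\rho$ is integral by Lemma \ref{integral}. Iterating this relation gives
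\begin{equation}\label{iterate}
\varphi^{j-1}(\gamma_\rho)=\varphi^{-1}(\gamma_\rho)\,F_\rho^{(j)}\qquad(j\ge1).
\end{equation}

\subsection{Proximity to a Newton stratum}\label{proximity}

\subsubsection{}\label{tools}
We will use two classical results.

\emph{Katz's slope estimate} (\cite[1.4.3]{Kat79}). Let $F$ be the matrix of an $F$-crystal of rank $D$ over a perfect field, with all slopes $\ge\lambda\ge0$. Then $F^{(j)}$ is divisible by $p^{\lceil (j-D+1)\lambda\rceil}$. In the other direction, if $F^{(j)}$ is divisible by $p^l$, then all slopes are $\ge l/j$.

\emph{Elkik's approximation} (\cite{Elk73}, \cite[Proposition 5.4.13]{GR03}). Let $Y$ be an affine $\Z_p$-scheme of finite type with smooth generic fiber. There is an integer $m_0$ with the following property. If $R$ is a $p$-complete $p$-torsion free ring, $I\subset R$ is an ideal and $m\ge1$, then every point of $Y(R/p^{m+m_0}I)$ is congruent modulo $p^mI$ to a point of $Y(R)$.

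\subsubsection{}\label{defkappa}
Fix a closed embedding $\iota:\cG\to\mathrm{SL}_N$ and make it effective. Let $Y$ be the closure of $p^{e_\iota}\iota(G)$ in the space of $N\times N$ matrices over $\Z_p$. For a $p$-torsion free ring $R$ we identify $Y(R)$ with the set of $b'\in G(R[1/p])$ such that $p^{e_\iota}\iota(b')$ has entries in $R$. The ring $A/[t^\epsilon]$ is $p$-torsion free, and $\xi=p$ in it. So $\bb$ defines a point of $Y(A/[t^\epsilon])$.

Let $\Sigma$ be a finite set of pairs $(\rho,\lambda)$, where $\rho$ is effective and $\lambda\in\Q_{\ge0}$. Let $\cN$ be the set of Newton points at which all slopes of $\rho$ are $\ge\lambda$, for every $(\rho,\lambda)\in\Sigma$. For $x\in\Fl$ we define $\kappa_\cN(x)$ to be the supremum of all $\epsilon$ with the following property:
\begin{quote}
for some choice of $C$ and $\gamma$, the point $\bb\bmod[t^\epsilon]$ lifts to a point $b'\in Y(A)$ whose Newton point over $W(C^\flat)[1/p]$ lies in $\cN$.
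\end{quote}
If there is no such $\epsilon$, we put $\kappa_\cN(x)=0$. The function $\kappa_\cN$ is $K$-invariant.

We use this definition for two sets, and put
\[ \kappa=\kappa_{\{\nu'\,:\,\nu'\preceq\nu\}},\qquad h=\kappa_{\{\nu'\,:\,\langle\chi,\nu'\rangle<\langle\chi,\mu\rangle\}} .\]
The first set is defined by the irreducible representations of lowest weight $-\psi$, with $e_\rho=\langle\psi,\mu\rangle$ and $\lambda=\langle\psi,\bar\mu-\nu\rangle$. Here $\psi$ runs through finitely many generators of the cone of Galois invariant dominant characters. The second set is defined by the single pair $(V,1/d)$.

The next lemma compares $\kappa_\cN$ with the valuations of explicit equations. It shows in particular that $\kappa_\cN$ depends on $\iota$ only up to a bounded factor.

\begin{lemma}\label{equations}
For $c_1\ge0$, $j\ge1$ and $\epsilon$, consider the congruences
\begin{equation}\label{cong}
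F_\rho^{(j)}\equiv0\mod\big(p^{\lceil j\lambda-c_1\rceil},[t^\epsilon]\big)\qquad\text{for all }(\rho,\lambda)\in\Sigma ,
\end{equation}
where a nonpositive exponent imposes no condition.
\begin{enumerate}
\item There is a constant $c_1$ such that \eqref{cong} holds for all $x$, all $j$ and all $\epsilon<\kappa_\cN(x)$.
\item For every $c_1$ there are $j$ and $c_2>0$ such that \eqref{cong}, for this $j$, implies $\kappa_\cN(x)\ge c_2\epsilon$.
\item We have $\kappa_\cN(x)>0$ if and only if $\nu(x)\in\cN$.
\end{enumerate}
\end{lemma}

\begin{proof}
The congruences do not depend on the choice of $C$ or $\gamma$. For a point $b'$ of $Y$ put $F'_\rho=p^{e_\rho}\rho(b')$. Choose $e\ge0$ such that the entries of all $p^eF'_\rho$ are regular functions on $Y$.

(1) Take $b'$ as in the definition of $\kappa_\cN$. Katz's estimate for $p^eF'_\rho$ over $C^\flat$ shows that $(F'_\rho)^{(j)}$ has entries in $p^{\lceil j\lambda-c_1\rceil}A$, for a constant $c_1$. The matrices $F_\rho^{(j)}$ and $(F'_\rho)^{(j)}$ agree over $(A/[t^\epsilon])[1/p]$. This gives \eqref{cong}.

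(2) Slopes have denominator at most the rank. So we can choose $j$ such that, for every $(\rho,\lambda)\in\Sigma$, no slope of $\rho$ lies in $[\lambda-c_1/j,\lambda)$. A point $b'\in Y(A)$ then has Newton point in $\cN$ as soon as
\begin{equation}\label{exact}
(p^eF'_\rho)^{(j)}\equiv0\mod p^{\,je+\lceil j\lambda-c_1\rceil}\qquad\text{for all }(\rho,\lambda)\in\Sigma.
\end{equation}
Let $m\ge1$ exceed these exponents, and put $m'=m+m_0$ with $m_0$ as in \ref{tools}. Identify $N\times N$ matrices over $W_{m'}$ with an affine space over $\Fbar$ by means of Witt coordinates. The equations of $Y$ and the congruences \eqref{exact} define a closed subscheme $Z$ of this space. The matrix $F_\iota$ gives an $\cO^\flat$-valued point $y$ of the space. By \eqref{cong}, all equations of $Z$ have valuation $\ge\epsilon$ at $y$.

We claim that some $z\in Z(\cO^\flat)$ satisfies $v(y-z)\ge c_3\epsilon$, where $c_3>0$ depends only on $Z$. This is a \L ojasiewicz inequality, and we recall the usual proof by projection (cf.\ \cite{JKS92}). By the Nullstellensatz there is an irreducible component $Z'$ of $Z$ such that all polynomials vanishing on $Z'$ have valuation $\ge c_4\epsilon$ at $y$. Here $c_4>0$ depends only on $Z$. Fix a linear projection $\pi$ which maps $Z'$ finitely onto an affine space, with degree $D$. The points of $Z'(C^\flat)$ over $\pi(y)$ form a nonempty finite set of $\cO^\flat$-valued points $z$. Choose a linear form $\ell$ over $\Fbar$ with $v(\ell(y-z))=v(y-z)$ for all of them. The image of $Z'$ under $(\pi,\ell)$ is a hypersurface, whose equation is monic of degree $\le D$ in the last variable. The value of this equation at $(\pi(y),\ell(y))$ is a product of at most $D$ factors $\ell(y-z)$. Hence $v(y-z)\ge c_4\epsilon/D$ for some $z$, which proves the claim.

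We may take $c_3$ rational and at most $1$. Put $c_2=c_3p^{-m'}$. As matrices of Witt vectors, $y$ and $z$ are congruent modulo $(p^{m'},[t^{c_2\epsilon}])$. So $z$ and $\bb\bmod[t^{c_2\epsilon}]$ glue to a point of $Y(A/p^{m'}[t^{c_2\epsilon}])$. Elkik's approximation gives $b'\in Y(A)$ which is congruent to it modulo $p^m[t^{c_2\epsilon}]$. This $b'$ satisfies \eqref{exact} and lifts $\bb\bmod[t^{c_2\epsilon}]$.

(3) If $\kappa_\cN(x)>0$, reduce the congruences in (1) modulo $W(\fm)$ and let $j\to\infty$. This shows $\nu(x)\in\cN$. If $\nu(x)\in\cN$, Katz's estimate gives \eqref{cong} with $W(\fm)$ in place of $[t^\epsilon]$. For a fixed $j$ only finitely many digits are involved. So \eqref{cong} holds for some $\epsilon$, and (2) applies.
\end{proof}

Part (3) gives the description of $\Fl^{\HN}$ stated in the introduction. We next compare $h$ with the number
\[ \eta(x)=v_0(\gamma_V)\ge0, \]
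which does not depend on the choice of the period.

\begin{lemma}\label{eta}
There is a constant $c_0>0$ such that $c_0\min(1,\eta)\le h\le c_0^{-1}\eta$ on $\Fl$.
\end{lemma}

\begin{proof}
By Lemma \ref{equations}(1) there is a fixed $j$ with $v_0(F_V^{(j)})\ge h$. Then \eqref{iterate} gives $p^{j-1}\eta\ge h$.

For the other inequality we work modulo $p$. Let $\epsilon\le\eta/p$ and $g=\varphi^{-1}(\gamma_V)$. The lattice $M=g(\cO^\flat)^d$ is stable under $\varphi$, since $\varphi(g)=gF_V$. Let $y\in M$, and let $\Omega$ be the $\mathbb F_p$-span of its coordinates. The polynomial $\prod_{u\in \Omega}(X-u)$ is additive and monic of degree at most $p^d$. Its other coefficients are divisible by $t^\epsilon$, and it kills every coordinate of $y$. It follows that $\varphi^d(y)\in t^\epsilon M$.

Hence $F_V^{(d)}=g^{-1}\varphi^d(g)$ vanishes modulo $(p,[t^\epsilon])$. So $F_V^{(j)}$ vanishes modulo $(p^{\lfloor j/d\rfloor},[t^\epsilon])$ for all $j$. Lemma \ref{equations}(2) with $c_1=1$ now gives $h\ge c_2\epsilon$.
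\end{proof}

\section{The Hodge-Newton filtration of finite level}

\subsection{Attracting lines}

\subsubsection{}\label{gauss}
Fix $n\ge1$. For $s\ge0$ and $y\in W_n(C^\flat)$ put
\[ w_s(y)=\min_{i<n}\big(v_i(y)+is\big). \]
This truncated Gauss valuation satisfies $w_s(y+y')\ge\min(w_s(y),w_s(y'))$ and $w_s(yy')\ge w_s(y)+w_s(y')$. Moreover,
\begin{equation}\label{inverse}
y\in W_n(\cO^\flat),\ v_0(y)\le s\quad\Longrightarrow\quad w_s(y^{-1})\ge-v_0(y).
\end{equation}
Indeed, $y=[y_0](1-u)$ with $u$ nilpotent and $w_s(u)\ge0$.

Let $\tau\in\mathbb P^{d-1}(\Z/p^n)$. We use the same letter for a primitive vector spanning this line. We say that $\tau$ is an \emph{attracting line of level $n$} at $x$ if
\begin{equation}\label{attract}
v_i(\tau\wedge y)>(n-i)\,\eta(x)\qquad\text{for all $i<n$ and all columns $y$ of $\gamma_V$.}
\end{equation}
Equivalently, $w_\eta(\tau\wedge y)>n\eta$ for all $y\in\gamma_VA^d$. So the condition does not depend on the period or on the basis of $\Z_p^d$, and it is compatible with the action of $K$. An attracting line of level $n$ reduces to one of each lower level.

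\begin{lemma}\label{unique}
There is at most one attracting line of level $n$ at $x$, and it lies in $\cX(\Z/p^n)$.
\end{lemma}

\begin{proof}
Let $\tau$ be attracting. We may assume that $\tau=(1,0,\dots,0)$. Since $\cG(W)\tau_0$ spans $W^d$, there is $k\in\cG(W)$ such that $y=\gamma_Vk\tau_0$ has $v_0(y)=\eta$. Write $y=(y^1,\dots,y^d)$. Then $w_\eta(y^a)>n\eta$ for $a\ge2$, and therefore $v_0(y^1)=\eta$.

Let $\sigma=(\sigma^1,\dots,\sigma^d)$ be a line different from $\tau$. For some $a\ge2$ the coordinate $\sigma^a$ is a unit times $p^j$ with $j<n$. Then $w_\eta(\sigma^ay^1)\le(j+1)\eta\le n\eta$, while $w_\eta(\sigma^1y^a)>n\eta$. So $w_\eta(\sigma\wedge y)\le n\eta$, and $\sigma$ is not attracting.

By \eqref{inverse} we have $w_\eta(y/y^1-\tau)>(n-1)\eta$. Hence $y/y^1-\tau$ has entries in $W_n(\fm)$. The homogeneous equations of $\cX$ vanish at $y/y^1$, because $\cG$ preserves $\cX$. Their values at $\tau$ thus lie in $\Z/p^n\cap W_n(\fm)=0$.
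\end{proof}

\begin{lemma}\label{open}
For each $\tau\in\mathbb P^{d-1}(\Z/p^n)$, the set of points of $\Fl$ at which $\tau$ is attracting is open.
\end{lemma}

\begin{proof}
We use the familiar covering by a product of points. Represent each point $x$ of $\Fl$ over a field $C_x$, and choose a period $\gamma_x$. Put $R^\circ=\prod_x\cO_{C_x}$ and $R=R^\circ[1/p]$. The ring $R$ is perfectoid. Write $x=k_x\,\mu(\xi)G(\BdR^+)$, where $k_x$ is an $\cO_{C_x}$-point of a fixed reductive model of $G_{\Cp}$. The $k_x$ form an element of $G(R)$, which we lift to $k\in G(\BdR^+(R))$. We obtain a continuous surjection from the Berkovich spectrum $\mathcal M(R)$ to $\Fl$. It is a quotient map, since both spaces are compact and Hausdorff.

The matrices $\varpi^{e_\iota}\iota(\gamma_x)$ and $\xi^{e_\iota}\iota(\bb_x)$ are integral. So the $\gamma_x$ form an element $\gamma\in\cG(W(R^{\circ\flat})[1/\varpi])$ with $\varphi^{-1}(\gamma)^{-1}\gamma\in\cG(W(R^{\circ\flat})[1/\xi])$. The element $\mu(\xi)^{-1}k^{-1}\gamma$ of $G(\BdR(R))$ has no pole over any $C_x$. As $R$ injects into $\prod C_x$, it lies in $G(\BdR^+(R))$. Therefore $\gamma$ specializes to a period at every point of $\mathcal M(R)$.

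The digits of $\gamma_V$ and of $\tau\wedge\gamma_V$ lie in $R^\flat$, so their valuations are continuous on $\mathcal M(R)=\mathcal M(R^\flat)$. Hence \eqref{attract} defines an open subset of $\mathcal M(R)$.
\end{proof}

The following criterion produces attracting lines.

\begin{prop}\label{criterion}
Suppose that $s>(p+1)\eta(x)$ and that $v_i(\wedge^2\gamma_V)\ge(n-i)s$ for all $i<n$. Then there is an attracting line of level $n$ at $x$.
\end{prop}

\begin{proof}
We work in $W_n(C^\flat)$. By hypothesis, $w_s(y\wedge y')\ge ns$ for all $y,y'\in\gamma_VA^d$. Choose a column $y$ of $\gamma_V$ with a coordinate, say $y^1$, such that $v_0(y^1)=\eta$. Put $z=y/y^1$.

We have $\varphi(y)\in\gamma_VA^d$, because $\varphi(\gamma_V)=\gamma_V\varphi(F_V)$. The nonzero entries of $\varphi(z)-z$ are entries of $y\wedge\varphi(y)$ divided by $y^1\varphi(y^1)$. So \eqref{inverse} gives
\[ w_s(\varphi(z)-z)\ge ns-(p+1)\eta>(n-1)s . \]
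In particular all digits of $\varphi(z)-z$ have positive valuation, and $\varphi$ multiplies these valuations by $p$. Hence the series
\[ \tau=z+\sum_{j\ge0}\varphi^j(\varphi(z)-z) \]
converges $[t]$-adically, and $v_i(\tau-z)>(n-1-i)s$ for $i<n$. The vector $\tau$ is fixed by $\varphi$ and has first coordinate $1$. So it is a primitive vector in $(\Z/p^n)^d$.

For any column $y'$ of $\gamma_V$ we have
\[ \tau\wedge y'=(\tau-z)\wedge y'+(y\wedge y')/y^1 .\]
The first term has $w_\eta>n\eta$, since $w_\eta(\tau-z)>(n-1)\eta$ and $w_\eta(y')\ge\eta$. The second term has $w_s\ge ns-\eta$. Its $i$-th digit thus has valuation at least $(n-i)s-\eta$, which exceeds $(n-i)\eta$ because $s>2\eta$. So $\tau$ is attracting.
\end{proof}

\subsection{Overconvergence}

\begin{prop}\label{exist}
There is a constant $c>0$ such that, for every $n\ge1$, there is an attracting line of level $n$ at each point of $\Fl(c\,p^{-n/\delta})$.
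\end{prop}

\begin{proof}
Let $x\in\Fl(c\,p^{-n/\delta})$. Then $\kappa(x)>0$, and we choose $\epsilon$ with $\kappa(x)/2<\epsilon<\kappa(x)$. By \eqref{slopes}, we can add the pair $(\wedge^2V,\delta)$ to the set $\Sigma$ that defines $\kappa$. Lemma \ref{equations}(1) then gives
\[ \wedge^2F_V^{(j)}\equiv0\mod\big(p^{\lceil j\delta-c_1\rceil},[t^\epsilon]\big)\qquad\text{for all }j\ge1 .\]
Given $i\ge0$, take the least $j$ with $j\delta-c_1>i$. By \eqref{iterate},
\[ v_i(\wedge^2\gamma_V)\ge p^{1-j}\epsilon\ge p^{-(i+c_1)/\delta}\epsilon .\]
Put $c_5=\min_{l\ge1}p^{l/\delta}/l>0$ and $s=c_5\,p^{-(n+c_1)/\delta}\epsilon$. Then $v_i(\wedge^2\gamma_V)\ge(n-i)s$ for all $i<n$.

On the other hand, Lemma \ref{eta} gives $\min(1,\eta)<2cc_0^{-1}p^{-n/\delta}\epsilon$. If $c$ is small enough, independently of $n$ and $x$, this forces $(p+1)\eta<s$. Proposition \ref{criterion} applies.
\end{proof}

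A point $x\in\Fl^{\HN}$ lies in every $\Fl(r)$, so it has attracting lines of all levels. By Lemma \ref{unique} they form a point $\tau(x)\in\cX(\Z_p)$. We now check that this is the map $\tau$ of the introduction.

\begin{prop}\label{tube}
Let $x\in\Fl^{\HN}$ be represented over $C$, with period $\gamma$.
\begin{enumerate}
\item The point $\varphi^{-1}(\gamma)^{-1}\tau(x)$ of $\cX(W(C^\flat))$ lies in $\cX(A)$. It is the unique point of $\cX(A)$ which is stable under $\bb\varphi$ and lifts the Hodge-Newton filtration of the reduction of $x$.
\item Every vector in $\Z_p^d\cap\gamma_VA^d$ lies on the line $\tau(x)$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\tau=\tau(x)$. We have $\eta=0$ by Lemma \ref{eta}. So \eqref{attract} says that $\tau\wedge y\equiv0$ modulo $W(\fm)$ for all $y\in\gamma_VA^d$. This gives (2), as $\Z_p\cap W(\fm)=0$.

Some column of $\gamma_V$ has a unit coordinate. Hence there is $y\in\gamma_VA^d$ with $y\equiv\tau$ modulo $W(\fm)$. Put $g=\varphi^{-1}(\gamma_V)$. The vectors $\varphi^j(y)$ lie in $gA^d$ by \eqref{iterate}, and they converge to $\tau$ in every $W_n(C^\flat)^d$. So $u=g^{-1}\tau$ lies in $A^d$. It has a unit coordinate, since $gu=\tau$ has one, and it satisfies $F_V\varphi(u)=u$. Thus $u$ defines a Frobenius stable point of $\cX(A)$. Its reduction is the line of slope $0$, which is the Hodge-Newton filtration by \ref{plucker}.

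Let $u'\in A^d$ span another such point. Then $F_V\varphi(u')$ is a unit multiple of $u'$, and after rescaling we may assume that it equals $u'$. So $u'\equiv au$ modulo $W(\fm)$ for some $a\in\Z_p^\times$. The vector $gu'-a\tau$ is fixed by $\varphi$ and has entries in $W(\fm)$. It is therefore zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Apply Elkik's approximation to the standard affine charts of $\cX$. We get $n_0$ such that, for every $n$, the image of $\cX(\Z/p^{n+n_0})$ in $\cX(\Z/p^n)$ is $X_n$. Let $\Fl_n$ be the set of points with an attracting line of level $n+n_0$, and let $\tau_n(x)$ be the reduction of that line modulo $p^n$.

By Lemmas \ref{unique} and \ref{open}, the set $\Fl_n$ is open and $\tau_n:\Fl_n\to X_n$ is locally constant. The maps are $K$-equivariant and compatible by \ref{gauss}. They extend the Hodge-Newton filtration by Proposition \ref{tube}. Finally, Proposition \ref{exist} shows that $\Fl_n$ contains $\Fl(c\,p^{-n_0/\delta}p^{-n/\delta})$.
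\end{proof}

\section{Optimality of the radius}

\subsection{A special point}

\subsubsection{}\label{special}
Since $G$ is quasi-split and $\mu$ is minuscule, there are a maximal torus $S\subset G$ over $\Q_p$ and a conjugate $\mu'\in X_*(S)$ of $\mu$ whose Galois average is conjugate to $\nu$. This is a result of Kisin, Madapusi Pera and Shin \cite[Corollary 1.1.17]{KMS22}. After conjugating by $G(\Q_p)$ we may assume that the average is $\nu$ itself. Then $S$ centralizes $\nu$, so $S\subset L$. We put
\[ x_0=\mu'(\xi)G(\BdR^+)\in\Fl(\Cp). \]
This point is fixed by the centralizer of $\mu'$.

We have $\langle\chi,\mu'\rangle=\langle\chi,\nu\rangle=\langle\chi,\mu\rangle$. Let $\mu''\in X_*(T)$ be the $L$-dominant $L$-conjugate of $\mu'$. Then $\mu-\mu''$ is a sum of simple coroots and is orthogonal to $\chi$. So it is a sum of simple coroots of $L$. It follows that $\mu''$ is dominant, and hence equal to $\mu$. In particular, the weights of $\mu'$ on $\Lie U$ lie in $\{0,1\}$.

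\subsubsection{}\label{lubintate}
Let $E\subset\Cp$ be a finite extension of $\Q_p$ over which $\mu'$ is defined, with uniformizer $\pi$ and residue degree $f$. Put $\cR=\Res_{\cO_E|\Z_p}\mathbb G_m$, and let $r:\cR_{\Q_p}\to S$ be the norm of $\mu'$.

The ring $\cO_E\otimes_{\Z_p}A$ is a product of $f$ factors, one of which is singled out by the inclusion $E\subset\Cp$. Define $\xi_E$ and $\pi_E$ to be $\pi\otimes1-1\otimes[\pi^\flat]$ and $\pi\otimes 1$ in that factor, and $1$ in the others. Here $(\pi^\flat)^\sharp=\pi$. The norm of $\xi_E$ generates $\ker\theta$, so $\xi_E\in\cR(A[1/\xi])$. In $E\otimes\BdR^+$, the element $\xi_E$ is a uniformizer at the given embedding of $E$ and a unit at the others. Hence
\[ r(\xi_E)\in\mu'(\xi)S(\BdR^+). \]
The product of $f$ consecutive Frobenius conjugates of $\pi_E$ is $\pi\otimes1$. For every character $\beta$ of $S$ we have $v(\beta(r(\pi)))=f\langle\beta,\nu\rangle$. Therefore $r(\pi_E)$ has Newton point $\nu$.

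For $i\ge1$, the elements $\theta\varphi^i(\xi_E)$ and $\theta\varphi^i(\pi_E)$ of $E\otimes C=\prod C$ have the same valuation in each coordinate, because $v(\pi^{p^i})>v(\pi)$. Consequently
\begin{equation}\label{growth}
\sum_{i=1}^{j}v\big(\beta(r(\theta\varphi^i(\xi_E)))\big)=j\langle\beta,\nu\rangle+O(1).
\end{equation}

\begin{lemma}\label{x0}
We have $x_0\in\Fl^{\HN}$, and $\tau(x_0)$ is the line through $\tau_0$.
\end{lemma}

\begin{proof}
Let $\gamma_0$ be a period of $x_0$. By Lang's theorem there is $\gamma_E\in\cR(W(C^\flat))$ with $\gamma_E=\varphi^{-1}(\gamma_E)\xi_E$. By Lemma \ref{integral}, both $\gamma_E$ and $\varpi\gamma_E^{-1}$ are integral. So $\varphi^j(r(\gamma_E))G(\BdR^+)=x_0$ for all $j\ge0$, and \eqref{poles} gives $r(\gamma_E)^{-1}\gamma_0\in G(A[1/p])$. Hence the reduction of $x_0$ is $\varphi$-conjugate to $r(\pi_E)$. Thus $\nu(x_0)=\nu$, and $x_0\in\Fl^{\HN}$ by Lemma \ref{equations}(3).

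The cocharacter $\mu'$ acts on $\tau_0$ with weight $-e_V$. So $\tau_0\in\varphi^j(\gamma_{0,V})(\BdR^+)^d$ for all $j\ge0$. By \eqref{poles} we get $\tau_0\in\gamma_{0,V}A^d$, and Proposition \ref{tube}(2) applies.
\end{proof}

\subsection{A disc through the special point}

\subsubsection{}
The subspace of $\Lie U$ on which $\nu$ has weight $\delta$ is nonzero, defined over $\Q_p$, and stable under $S$. Choose an $\cR$-stable $\Z_p$-lattice $\fn$ in it and a nonzero element $X\in\fn$. For $z\in C$ put
\[ x_z=\exp(zX)\,x_0\in\Fl(C). \]
Write $\theta_j=\theta\circ\varphi^j:A\to\cO_C$. The following interpolation lemma is where $\delta$ enters.

\begin{lemma}\label{interpolation}
For every $l\ge1$ there is a constant $a_0$ with the following property. If $m\ge1$ and $v(z)\ge m\delta+a_0$, then there is $y\in\cG(A)$ such that $y\equiv1$ modulo $p^l$ and
\[ \theta_j(y)\,x_0=x_z\qquad\text{for }0\le j<m. \]
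\end{lemma}

\begin{proof}
Let $\Phi$ be the automorphism $\Ad(r(\xi_E))$ of $\fn\otimes A[1/\xi]$. The weights of $\mu'$ on $\fn$ lie in $\{0,1\}$. So $\Phi$ is integral, and the image of $\theta(\Phi)$ lies in the subspace $\fn^0\subset\fn\otimes C$ of weight $0$. The operators $\varphi^i(\Phi)$ commute with each other.

The exponential map is polynomial on $\fn$. So there is $l'$ such that all elements of $\exp(p^{l'}\fn\otimes A)$ lie in $\cG(A)$ and are trivial modulo $p^l$. For $0\le j<m$ we consider elements
\[ Y_j=\varphi^{-j-1}(\varpi)\cdot\Phi\,\varphi^{-1}(\Phi)\cdots\varphi^{1-j}(\Phi)\,X_j,\qquad X_j\in p^{l'}\fn\otimes A ,\]
where the product of operators has $j$ factors. For $i>j$ we have $\theta_i(Y_j)=0$, because $\theta$ kills $\varphi^{i-j-1}(\varpi)$. For $0\le i<j$ we have $\theta_i(Y_j)\in\fn^0$, because one of the factors becomes $\theta(\Phi)$. Finally,
\[ \theta_j(Y_j)=\theta(\varphi^{-1}(\varpi))\cdot\prod_{i=1}^j\Ad\big(r(\theta\varphi^i(\xi_E))\big)\,\theta_j(X_j). \]
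The scalar in front is a nonzero constant. By \eqref{growth}, the product acts on each root space of $S$ in $\fn\otimes C$ by a scalar of valuation $j\delta+O(1)$. The map $\theta_j$ is surjective. So if $a_0$ is large enough, independently of $m$, we can choose the $X_j$ such that $\theta_j(Y_j)=zX$.

Put $y=\exp(Y_0)\exp(Y_1)\cdots\exp(Y_{m-1})$. Then $\theta_j(y)$ is the product of $\exp(zX)$ and, on its right, exponentials of elements of $\fn^0$. The latter centralize $\mu'$ and hence fix $x_0$.
\end{proof}

\begin{prop}\label{disc}
There are constants $a_0$ and $c_6$ such that, for all large $m$ and all $z$ with $v(z)\ge m\delta+a_0$, we have $x_z\in\Fl(c_6p^{-m})$.
\end{prop}

\begin{proof}
Let $\Sigma$ be a set of pairs that defines $\kappa$. Take $c_1$ as in Lemma \ref{equations}(1), and then $j$ and $c_2$ as in Lemma \ref{equations}(2). Fix $\epsilon<\kappa(x_0)$, so that \eqref{cong} holds at $x_0$. Let $l\ge1$ exceed the exponents of $p$ in \eqref{cong}. Take $a_0$ and $y$ as in Lemma \ref{interpolation}.

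Let $\gamma_0$ and $\gamma$ be periods of $x_0$ and $x_z$, and define $H\in\cG(A[1/\varpi])$ by
\[ \gamma=y\,\gamma_0\,H .\]
For $0\le i<m$, both $\varphi^i(\gamma)$ and $\varphi^i(y\gamma_0)$ represent $x_z$. Hence $\varphi^i(H)\in G(\BdR^+)$.

Let $\rho$ be $V$ or one of the representations in $\Sigma$. Apply \ref{periods} to $\rho$ and to its dual. We get a constant $e\ge0$ such that $\varpi^e\rho(H)^{\pm1}$ is integral. By \eqref{poles}, already $\varphi^{-m}(\varpi)^e\rho(H)^{\pm1}$ is integral. Choose an integer $c_7$ with $[t]^{c_7}\in(\varpi^e,p^l)$. Applying $\varphi^{-m}$ to this relation, we find that
\[ v_i\big(\rho(H)^{\pm1}\big)\ge-c_7p^{-m}\qquad\text{for }i<l. \]

Now we work in $W_l(C^\flat)$, where $y=1$ and so $\gamma_\rho=\gamma_{0,\rho}\,\rho(H)$. Since $\eta(x_0)=0$, we get $\eta(x_z)\le c_7p^{-m}$. Lemma \ref{eta} then gives
\[ h(x_z)\le c_0^{-1}c_7\,p^{-m}. \]
Write $F_{0,\rho}$ and $F_\rho$ for the Frobenius matrices at $x_0$ and $x_z$. By \eqref{iterate}, we have in $W_l(C^\flat)$
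\[ F_\rho^{(j)}=\varphi^{-1}(\rho(H))^{-1}\,F_{0,\rho}^{(j)}\,\varphi^{j-1}(\rho(H)). \]
Suppose that $m$ is so large that $(p^{-1}+p^{j-1})c_7p^{-m}\le\epsilon/2$. Then \eqref{cong} holds at $x_z$ with $\epsilon/2$ in place of $\epsilon$. Hence $\kappa(x_z)\ge c_2\epsilon/2$. Together with the bound for $h(x_z)$, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
For a large integer $a$, the element $u_a=\exp(p^aX)$ lies in $K$. We have $\tau_0\wedge X\tau_0\ne0$, since $X\notin\Lie P$. Moreover $p^{-a}\,\tau_0\wedge u_a\tau_0$ tends to $\tau_0\wedge X\tau_0$ as $a\to\infty$. So there is $n_1$ such that, for all large $a$, the lines through $\tau_0$ and $u_a\tau_0$ differ modulo $p^{a+n_1}$.

Given a large $n$, put $a=n-n_1$ and $m=\lfloor(a-a_0)/\delta\rfloor$. Let $D\subset\Fl$ be the image of the closed Berkovich disc $\{v(z)\ge a\}$ under $z\mapsto x_z$. It is connected and contains $x_0$ and $u_ax_0$. By Proposition \ref{disc}, it lies in $\Fl(c'p^{-n/\delta})$ for a constant $c'$.

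A locally constant map on $\Fl(c'p^{-n/\delta})$ therefore takes the same value at $x_0$ and $u_ax_0$. By Lemma \ref{x0}, both points lie in $\Fl^{\HN}$, and $\tau$ sends them to the lines through $\tau_0$ and $u_a\tau_0$. These lines differ modulo $p^n$. So the map cannot extend $\tau\bmod p^n$.
\end{proof}

\noindent\textbf{Remark.} By Theorem \ref{A}, the disc $D$ is not contained in $\Fl^{\HN}$. Hence every $\Fl(r)$ contains points whose reduction is not Hodge-Newton reducible with respect to $L$. Theorem \ref{B} also shows that no single $\Fl(r)$ carries the filtration at all levels.

\section{Application to Shimura varieties}

\subsection{Sections of covers of parabolic level}

\subsubsection{}
Let $\mathcal S$ be a rigid analytic space over $\Cp$. Suppose that we are given a pro-\'etale $K$-torsor $\mathcal S_\infty\to\mathcal S$ and a $K$-equivariant map $\pi_{\mathrm{HT}}$ from $\mathcal S_\infty$ to the flag variety of $\mu$. The functions $h$ and $\kappa$ are $K$-invariant, so they induce functions on $\mathcal S$. Let $\mathcal S_n=\mathcal S_\infty\times^KX_n$, which is a finite \'etale cover of $\mathcal S$.

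\begin{cor}
Let $c$ be as in Theorem \ref{A}. The cover $\mathcal S_n\to\mathcal S$ has a section over an open subset containing $\{h<c\,p^{-n/\delta}\kappa\}$. Over $\{h=0<\kappa\}$ this section is the Hodge-Newton filtration modulo $p^n$. The sections are compatible with change of $n$ and with pullback.
\end{cor}

\begin{proof}
The preimage of $\Fl_n$ in $\mathcal S_\infty$ is open and $K$-stable, so it comes from an open subset of $\mathcal S$. The map $\tau_n\circ\pi_{\mathrm{HT}}$ on this preimage is locally constant and $K$-equivariant. It therefore descends to a section.
\end{proof}

\subsubsection{}
The corollary applies to the good reduction locus of a Shimura variety of Hodge type with hyperspecial level at $p$, with the Hodge-Tate period map of \cite{CS17}. In this case $\mathcal S_n$ is the cover of level $\{k\in K: k\bmod p^n\in\mathcal P(\Z/p^n)\}$. We obtain a section of this cover around every Hodge-Newton reducible Newton stratum, with a radius of order $p^{-n/\delta}$. Since the sections are compatible with pullback, they commute with the prime-to-$p$ Hecke correspondences.

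\end{document}
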